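# TIMIC: Transverse-field Ising model for motif identification with an optimal number of qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The motif identification problem asks for a largest set of node-disjoint copies of a pattern in a regulatory network. The quantum method QOMIC encodes it with one qubit per edge and many-body interactions. In this paper, we develop an exact encoding, called TIMIC (Transverse-field Ising model for Motif IdentifiCation), which needs only two-body Ising interactions and a uniform transverse field. For a fixed motif and a network with $n$ nodes, $m$ edges and at most $t$ disjoint copies, it uses $O(t\log(m/t)+\sqrt m)$ qubits and polynomially bounded couplings. On dense networks, this lowers the count from $\Theta(n^2)$ to $O(n\log n)$. We extend the construction to every fixed locality, and we prove matching lower bounds for encodings that represent all optimal solutions. We also show that diagonal encodings of the kind used by QOMIC cannot reach this size at any fixed locality.

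**Keywords:** Quantum optimization, motif identification, transverse-field Ising model

## 1 Introduction

Regulatory networks record which genes activate or repress which others. Their recurring small subgraphs, called *motifs*, are often read as functional units [1]. Among the standard ways of counting a motif, the $\mathcal F_3$ measure admits only copies that share no node [2]. Computing it is a graph packing problem and is NP-hard [3]. Heuristics are used in practice [4]. For exact solutions, the authors in [5] derive subexponential set packing algorithms from recently reported satisfiability algorithms.

Ngo, Khatib, Thai and Kahveci [6] introduced QOMIC, which treats this problem with the Quantum Approximate Optimization Algorithm (QAOA) [7]. Its Hamiltonian has one qubit per edge, and its terms couple all the edges of a copy. Because of this qubit count, their implementation cuts the network into pieces, which gives up global optimality.

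Several general methods trade qubits against *locality*, the number of qubits in a term. The two-body set packing model of Lucas [8] needs one qubit per copy. The authors in [9] obtain two-body models from switching networks, for example with $O(m\log^2n)$ variables for Hamiltonian cycles. Binary registers [10] need few qubits, but their locality grows with $\log n$. Other schemes store variables in a superposition of addresses [11] or in Pauli expectation values [12,13]. These optimize relaxations or nonlinear loss functions, and do not provide a Hamiltonian whose ground states are exact solutions.

The closest result is due to Chia, Hasegawa, Le Gall and Shen [14]. They turn a verification circuit with $T$ gates into a $(d+1)$-local Hamiltonian with $O(T^{1/d})$ additional qubits. For a circuit that hard-wires the edge list, this gives no saving at locality two. They also observe that the usual reduction from three-body to two-body terms spends a qubit per term.

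In this work, we give a two-body encoding in which the network is stored in the *couplings*. The qubits hold a candidate solution and the workspace for a single check. The transverse field runs all checks in superposition on that workspace, and the energy adds up their results. For every fixed locality $d\ge2$, the number of qubits is

$$O\left(t\log\frac mt+\left(\frac{m\log(2n^2/m)}{\log n}\right)^{1/d}\right).$$

Both terms are necessary, including their logarithms, in the sense of Theorem 2. These results concern the size of the encoding. We claim no speedup over classical algorithms.

Several ingredients are known. We use a clock construction and a projection estimate in the style of [15], and the Laplacian form of Rokhsar and Kivelson [16]. Perturbative simulation by transverse-field Ising models, with polynomial overhead, is due to Bravyi and Hastings [17]. We also use Elias codes [18] and the row-and-column method of table lookup (see [19]). Our contribution is the two-body construction that evaluates a long sum with the qubits of one summand, together with the representations that make its size optimal.

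## 2 Preliminaries

In this section, we fix our notation for Hamiltonians and recall QAOA.

### 2.1 Basic concepts

Logarithms have base two, and $[n]=\{1,\dots,n\}$. A Hamiltonian is *$d$-local* if it is a sum of terms that each act on at most $d$ qubits. We write $\lambda(H)$ for its least eigenvalue and $\|H\|$ for its operator norm. The *energy* of a state $|\psi\rangle$ is $\langle\psi|H|\psi\rangle$.

We identify a binary variable $x_i$ with the operator $(I-Z_i)/2$. A polynomial of degree $d$ is then a diagonal $d$-local Hamiltonian. Let $H_B=\sum_iX_i$. If $H_P$ is diagonal and 2-local, then $H_P-H_B$ is a *transverse-field Ising model*.

### 2.2 Quantum Approximate Optimization Algorithm (QAOA)

On $q$ qubits, QAOA prepares the state

$$e^{-i\beta_pH_B}e^{-i\alpha_pH_P}\cdots e^{-i\beta_1H_B}e^{-i\alpha_1H_P}|+\rangle^{\otimes q}\tag{1}$$

and tunes the angles to minimize the energy of $H_P$. We keep this circuit but minimize the energy of $H_P-H_B$, as in the Hamiltonian variational method [20].

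## 3 Methods

We first define the problem and what it means to encode it (Section 3.1). We then write its objective as a sum of small checks (Section 3.2), and convert this sum into a Hamiltonian (Section 3.3). The proofs are in the Supplementary Materials.

### 3.1 Problem definition

A *network* $G=(V,E,\gamma)$ is a directed graph with labels $\gamma:E\to\{0,1\}$, standing for activation and repression. It need not be connected. The *motif* $M$ is a fixed, weakly connected, loopless network with $k\ge3$ nodes and $\ell$ edges. An *embedding* is a set of edges of $G$ that forms a copy of $M$, with the same directions and labels. A *packing* is a set of pairwise node-disjoint embeddings.

**Definition 1 (MI problem [6]).** Given $G$, find a packing of the maximum size $\nu(G)$.

For integers $n\le m\le n^2$ and $1\le t\le n/k$, let $\mathcal G(n,m,t)$ be the set of networks on $[n]$ with at most $m$ edges and $\nu(G)\le t$. The choice $t=\lfloor n/k\rfloor$ is always valid. A greedy packing gives a bound within a factor $k$ of $\nu(G)$, since every embedding meets one of its nodes. We put

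$$N=\frac{m\log(2n^2/m)}{\log n},\qquad\text{so that } n\le N\le 2m.$$

Implicit constants may depend on $M$ and on the locality $d\ge2$.

**Definition 2 (encoding).** Let $0<\varepsilon\le1/3$. An *$\varepsilon$-encoding* of $G$ is a Hamiltonian $H$ together with a *readout* map, which is applied to the outcome of a computational basis measurement. It must have two properties.

- **Property 1:** Every state of energy at most $\lambda(H)+2$ yields a maximum packing with probability at least $1-\varepsilon$.
- **Property 2:** Each maximum packing is obtained with probability at least $1-\varepsilon$ from some state of energy at most $\lambda(H)+1$.

Our Hamiltonians have polynomial norm, so these properties need only inverse-polynomial relative precision.

### 3.2 Integer representation for the MI problem

**Definition 3 (summation program).** A *program* has a solution input $w\in\{0,1\}^S$, an index input $\tau\in\{0,1\}^b$ with $b\ge1$, and a nonempty sequence of gates. Each gate reads inputs or earlier gates, and has one of two types.

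- A *binary gate* computes any Boolean function of two wires.
- A *lookup gate* has constants $c_1,\dots,c_r\in\{0,1\}$ and reads wires $x_1,\dots,x_r$, exactly one of which is 1 for every $(w,\tau)$. It outputs $c_a$, where $x_a=1$.

The program also has an integer polynomial $F=\sum_\mu c_\mu\prod_{g\in\mu}\mathrm{val}(g)$, where each $\mu$ is a nonempty set of at most $d$ gates. It *computes*

$$f(w)=\sum_\tau F(w,\tau).$$

The *size* of a program is $S+b$ plus the number of gates. Its *length* is its size plus the number of monomials and the total fan-in of its lookup gates. It is *bounded* if $2^b$ and $\sum_\mu|c_\mu|$ are $n^{O(1)}$. Size will determine the number of qubits, and length the number of terms.

We store sets in the following compact form.

**Lemma 1.** *Let $U\ge2$ and $1\le r\le U$. Every subset of $[U]$ with at most $r$ elements can be listed, without repetition, in $O(r\log(2U/r)/\log U)$ words of $O(\log U)$ bits. Every word decodes on its own to a list of $O(\log U)$ elements, by a circuit of size $(\log U)^{O(1)}$. The zero word decodes to the empty list.*

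We give two representations of the MI problem, one for small $t$ and one for large $t$.

**Node representation.** We apply Lemma 1 to the labelled edges of $G$, with $U=2n^2$ and $r=m$. This gives $O(N)$ words. After padding with zero words, we write them as integers $\omega_a$ with addresses $a\in[\rho]^d$, where $\rho=O(N^{1/d})$ is a power of two.

The string $w$ consists of $t$ records. Record $i$ contains a flag and a node name for each motif node. For each motif edge $e$, it also contains an address $a(i,e)$ and a word $z(i,e)$, which is a claimed copy of $\omega_{a(i,e)}$.

A flagged record is *bad* if its names are not $k$ distinct nodes, or if the labelled edge that it assigns to some $e$ is missing from $z(i,e)$. Let $\mathrm{err}(w)$ count the bad records and the pairs of flagged records that share a name. We define

$$f_1(w)=-\#\{\text{flagged records}\}+(t+1)\Big(\mathrm{err}(w)+\sum_{i,e}\big(\omega_{a(i,e)}-z(i,e)\big)^2\Big).\tag{2}$$

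The readout returns the embeddings named by the flagged records. It does not depend on $G$.

**Lemma 2.** *The readouts of the minimizers of $f_1$ are exactly the maximum packings. A bounded program of size $O(t\log n+N^{1/d})$ and length $O(m\log n)$ computes $f_1$.*

**Edge representation.** We number the edges of $G$. The string $w$ now consists of the words that Lemma 1 provides for $U=m$ and $r=\min(\ell t,m)$. A *slot* is a position in the list of one of these words. It is *occupied* if it holds the number of an edge of $G$.

A *copy* is a set $\sigma$ of $\ell$ occupied slots whose edges form an embedding. Let $\mathrm{touch}(\sigma)$ count the occupied slots outside $\sigma$ whose edge has a node in that embedding. We define

$$f_2(w)=\#\{\text{occupied slots}\}-(\ell+1)\sum_{\text{copies }\sigma}\big(1-\mathrm{touch}(\sigma)\big).\tag{3}$$

The readout returns the copies with $\mathrm{touch}(\sigma)=0$.

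**Lemma 3.** *The readouts of the minimizers of $f_2$ are exactly the maximum packings. A bounded program of size $O(t\log(m/t)+\sqrt{m\log n})$ and length $O(m\log n)$ computes $f_2$.*

### 3.3 A Hamiltonian and a quantum circuit for the MI problem

Fix a program. We number its index bits and then its gates as *steps* $1,\dots,s$. Each solution bit $w_i$ gets two qubits $v_{i,0}$ and $v_{i,1}$, and we read $w_i$ from $v_{i,1}$. Each step gets one qubit for each of its *options*.

- An index bit has two options, with values 0 and 1.
- A binary gate has four options, one for each pair of assumed input values. The value of an option is the resulting output. The option *conflicts* with either input having the opposite value to the assumed one.
- A lookup gate has two options, with values 0 and 1. Option $c$ conflicts with $x_a$ having value 1, for every $a$ with $c_a\ne c$.

For a step $g$, let $a_g$ be the sum of its option qubits, and let $v_{g,c}$ be the sum of those with value $c$. Thus $v_{j,c}$ is defined for every wire $j$. The penalty is the quadratic polynomial

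$$P=\sum_i(v_{i,0}+v_{i,1}-1)^2+5\sum_{g=1}^s\binom{a_g}{2}+\sum_{g=1}^{s-1}a_{g+1}(1-a_g)+\sum_{(u,j,c)}u\,v_{j,c}.\tag{4}$$

The first sum is over solution bits. The last is over options $u$ that conflict with wire $j$ having value $c$.

Let $\mathcal T$ be the complete binary tree of depth $b$, with a path of $s-b$ further vertices attached to each leaf. It has $T\le2^b(s+1)$ vertices. Let $\delta_h$ be the degree of its vertices at depth $h$.

**Lemma 4.** *The polynomial $P$ takes nonnegative integer values. Its zeros are exactly the correct evaluations of the first $h$ steps, for $0\le h\le s$ and arbitrary inputs. If we join zeros that differ in one bit, we obtain one copy of $\mathcal T$ for each $w$, with $h$ as the depth.*

Let $g_\mu$ be the last gate of the monomial $\mu$. We define

$$R=\delta_0+\sum_{g=1}^s(\delta_g-\delta_{g-1})a_g,\qquad K=\sum_\mu\frac{c_\mu}{s-g_\mu+1}\prod_{g\in\mu}v_{g,1},$$

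$$H=A\,P+B\,(R-H_B)+C\,K.\tag{5}$$

The first term confines the state to the trees. The second spreads it uniformly over each tree. The third then averages to a multiple of $f(w)$. We write $|\Phi_w\rangle$ for the uniform superposition over the tree of $w$.

**Lemma 5.** *One can compute $A,B,C>0$, bounded by a polynomial in $S$, $s$, $2^b$, $\sum_\mu|c_\mu|$ and $1/\varepsilon$, such that the following hold.*

1. *If $w$ minimizes $f$, then $|\Phi_w\rangle$ has energy at most $\lambda(H)+1/4$.*
2. *Every state of energy at most $\lambda(H)+3$ yields a minimizer of $f$ with probability at least $1-\varepsilon$.*

TIMIC applies (5) to $f_1$ if $t\le m^{2/3}$, and to $f_2$ otherwise.

**Theorem 1.** *Fix $M$ and $d\ge2$. For every $G\in\mathcal G(n,m,t)$ and $0<\varepsilon\le1/3$, one can construct in polynomial time an $\varepsilon$-encoding $H=B(H_P-H_B)$ on*

$$O\big(t\log(m/t)+N^{1/d}\big)$$

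*qubits. The Hamiltonian $H_P$ is diagonal and $d$-local, with $O(m\log n)$ terms, and $\|H\|\le(n/\varepsilon)^{O(1)}$. Coefficients of $O(\log(n/\varepsilon))$ bits suffice. The readout takes polynomial time, and it is the same for all $G$ when $t\le m^{2/3}$.*

**Corollary 1.** *For $d=2$, each round of circuit (1) has $O(m\log n)$ one-qubit and two-qubit gates. For all sufficiently large $p$, some choice of angles gives energy at most $\lambda(H)+2$. Every such choice yields a maximum packing with probability at least $1-\varepsilon$.*

The construction also applies to other problems. For the travelling salesman problem, it combines the qubit count of [10] with the locality of the $\Theta(n^2)$-qubit model of [8].

**Corollary 2.** *Consider $n$ cities with nonnegative integer distances bounded by $n^{O(1)}$. Their shortest tours have an $\varepsilon$-encoding by a transverse-field Ising model on $O(n\log n)$ qubits, with norm $(n/\varepsilon)^{O(1)}$.*

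## 4 Evaluation

Our evaluation is analytical, and we report no experiments. We first prove lower bounds and then compare TIMIC with QOMIC.

### 4.1 Lower bounds

A *blow-up* of $M$ replaces each node by a class of twins. It replaces each edge by all edges between the two classes, with the same direction and label. We call $M$ *anchored* if it has two adjacent nodes such that every blow-up of these two nodes alone has $\nu=1$. Among the motifs in [6], the cascade (a directed triangle), the feed forward loop and the biparallel motif are anchored for all labels. The bifan is anchored whenever it uses both labels (SM 2).

**Theorem 2.** *Let $t\ge k$ and let $n$ be sufficiently large. Suppose that every network in $\mathcal G(n,m,t)$ has a $1/3$-encoding on $q$ qubits.*

*(a) Then $q=\Omega(t\log(m/t))$.*

*(b) Suppose also that $M$ is anchored, that all the encodings have the same readout, and that the Hamiltonians are $d$-local with norm at most $n^c$ for a fixed $c$. Then $q=\Omega(N^{1/d})$.*

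The Hamiltonians here may contain arbitrary noncommuting terms. By (a), Theorem 1 is optimal for every motif whenever its first term dominates, and in particular when $t\ge\sqrt{2m}$. In the remaining range, TIMIC has a common readout. By (b), it is then optimal among such encodings for anchored motifs.

QOMIC represents a packing by the indicator vector of its edges, so the labels affect only the objective. More generally, we say that a diagonal representation has *fixed codewords* if it meets two conditions for every directed graph $(V,E)$.

- Each $\mathcal W$ that is a packing under some labelling has a bit string $x_{\mathcal W}$, including any auxiliary bits, that does not depend on the labelling.
- For each labelling $\gamma$, there is a real polynomial $f_\gamma$ such that $x_{\mathcal W}$ minimizes $f_\gamma$ exactly when $\mathcal W$ is a maximum packing of $(V,E,\gamma)$.

The following bound uses the dimension argument of Shoup and Smolensky [21] and Raz [22].

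**Proposition 1.** *Let $t\ge k$ and let $n$ be sufficiently large. On some network in $\mathcal G(n,m,t)$, every degree-$d$ representation with fixed codewords needs $\Omega\big(t\min(t,m/t)^{1/d}\big)$ qubits.*

### 4.2 Comparison

**The impact of network density.** With $t=\lfloor n/k\rfloor$, TIMIC uses $O(n\log(2m/n))$ qubits. The cost per node is therefore logarithmic in the average degree, whereas it is linear for QOMIC. Table 1 shows the dense case.

| Encoding | Locality | Qubits |
|---|---|---|
| QOMIC [6] | at least $\ell$ | $\Theta(n^2)$ |
| One qubit per embedding [8] | 2 | $\Theta(n^k)$ |
| Any diagonal model with fixed codewords | $d$ | $\Omega(n^{1+1/d})$ |
| **TIMIC** | **2** | $O(n\log n)$ |
| Any encoding in the sense of Definition 2 | any | $\Omega(n\log n)$ |

*Table 1. Worst-case qubit counts for networks with $n$ nodes.*

**The impact of motif count.** Our bound is always $O(m)$, and it is $o(m)$ whenever $t=o(m)$. For $d=2$ and $t=O(\sqrt m/\log m)$, it is $O(\sqrt m)$.

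**The impact of locality.** The network costs $O(m^{1/d})$ qubits at locality $d$. The clock of [14] attains the exponent $1/d$ at locality $d+1$. That construction applies to arbitrary quantum circuits, which ours does not.

**Limitations.** As in [6], we do not bound the number of rounds. The couplings span a large polynomial range and are not geometrically local. We have not optimized the constants, and we do not claim savings at the instance sizes of current devices. Finally, a circuit that may compute the objective by a long reversible computation needs only $O(t\log n)$ qubits. Our results concern Hamiltonians of bounded locality.

## 5 Conclusion

The qubit count is a main obstacle to quantum motif identification. We have shown that the mixing Hamiltonian, when kept in the objective, lets all constraints share one workspace. This gives an exact two-body encoding with $O(t\log(m/t)+\sqrt m)$ qubits, and the refined count of Theorem 1 is optimal under the conditions of Theorem 2. It remains open whether the same count is possible with a small range of coupling strengths.

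# Supplementary Materials

## SM 1: Correctness of TIMIC

We use three elementary facts about programs.

- A multiplexer selects one of $r$ blocks of $L$ bits with $O(rL)$ binary gates.
- A decoder turns $j$ bits into their one-hot vector of length $2^j$ with $O(2^j)$ binary gates.
- A constant number of sums over different index ranges can be merged into one program. We pad the indices with zeros to a common length. For each sum, we compute a bit that says whether $\tau$ encodes an index in its range, and we AND this bit into every gate used by its polynomial. Our ranges can be tested with $O(\log n)$ gates, so merging costs a constant factor plus $O(\log n)$.

Since $N\ge n$, any $(\log n)^{O(1)}$ further gates fit within the stated bounds.

**Proof of Lemma 1.** Let $u=\lceil\log(U+1)\rceil$, and sort the set. A word starts with one element, written in $u$ bits, and continues with the gaps to the following elements. A gap $g$ is written as $\lfloor\log g\rfloor$ zeros followed by the binary expansion of $g$. We close the word as soon as its gap codes have total length at least $u$, and we pad it with zeros to $4u$ bits.

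There are at most $r$ gaps, and their sum is at most $U$. Add gaps equal to 1 until there are exactly $r$. By concavity, the total length of the codes is at most $r+2r\log(2U/r)$. Every word except the last contains at least $u$ of these bits. Since $r\log(2U/r)\ge\log U$, the bound on the number of words follows.

To decode an arbitrary word, we return the empty list if its first field is zero. Otherwise, we read from left to right and stop at an incomplete code or at a value outside $[U]$. This takes time polynomial in $u$. ∎

**Proof of Lemma 2.** If the penalty bracket in (2) is nonzero, then $f_1(w)\ge1$. If it is zero, every claimed word is correct. The flagged records then name disjoint embeddings, and $f_1(w)$ is minus their number. Conversely, every packing has at most $t$ members, so it can be written with a zero bracket. Hence $\min f_1=-\nu(G)$, and the first claim follows.

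Each record has $O(\log n)$ bits. The flag count and $\mathrm{err}(w)$ are sums over one or two record numbers. We select these records with $O(t\log n)$ gates and test them with $(\log n)^{O(1)}$ gates.

For the squares, we select $a=a(i,e)$ and $z=z(i,e)$. We decode the $d$ coordinates of $a$ into one-hot vectors $x^{(1)},\dots,x^{(d)}$ with $O(\rho)$ gates. Let $L=O(\log n)$ be the word length. Then

$$(\omega_a-z)^2=z^2+\sum_{a'}\omega_{a'}^2\prod_{j=1}^dx^{(j)}_{a'_j}-2\sum_{y=1}^{2^L}\sum_{a'}\omega_{a'}\Big(\mathbf 1[y\le z]\,x^{(1)}_{a'_1}\Big)\prod_{j=2}^dx^{(j)}_{a'_j}.$$

The first term is quadratic in the bits of $z$. In the last term, we make $y$ part of the index and compute the $\rho$ parenthesized products as gates. The sums over $a'$ stay inside $F$ and need no further gates. They contribute $O(\rho^d)=O(N)$ monomials of degree $d$.

All coefficients are $n^{O(1)}$, and all indices have $O(\log n)$ bits. Merging the sums gives the stated program. ∎

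**Proof of Lemma 3.** Call a copy *isolated* if its touch count is zero. Suppose that two distinct copies $\sigma$ and $\sigma'$ share a node. We claim that some slot of $\sigma'\setminus\sigma$ touches $\sigma$. This is immediate if they share no slot. Otherwise, since $\sigma'$ is connected, a slot of $\sigma'\setminus\sigma$ shares a node with a slot of $\sigma'\cap\sigma$. Thus the isolated copies form a packing.

Let $j$ be their number. They occupy $\ell j$ distinct slots, and every other copy contributes a nonnegative amount to (3). Hence

$$f_2(w)\ge\ell j-(\ell+1)j=-j\ge-\nu(G).$$

Now let $w$ list the edges of a maximum packing, each once. There are at most $\min(\ell t,m)$ of them, so this is possible. Since $M$ is connected, the copies are exactly the members of the packing, and all are isolated. Therefore $f_2(w)=-\nu(G)$. It follows that every minimizer has $j=\nu(G)$, which proves the first claim.

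By Lemma 1, $S=O(t\log(m/t))$. Expanding (3) gives three sums: over slots, over increasing $\ell$-tuples of slots, and over such tuples together with one more slot. Each summand is a constant multiple of a Boolean test on at most $\ell+1$ edges. We obtain the numbers of these edges with $O(S)+(\log n)^{O(1)}$ gates.

It remains to fetch the endpoints and the label of a numbered edge. These form a table of $m$ entries of $O(\log n)$ bits, in which unused numbers are marked. We arrange it in $O(\sqrt{m\log n})$ rows of $O(\sqrt{m/\log n})$ entries, padding both dimensions to powers of two. A decoder produces the one-hot row address. One lookup gate for each bit position produces the whole row, and a multiplexer selects the entry. This takes $O(\sqrt{m\log n})$ gates with total fan-in $O(m\log n)$. The final test takes $(\log n)^{O(1)}$ gates. The indices have $O(\log n)$ bits and the coefficients are constants, so the program is bounded. ∎

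**Proof of Lemma 4.** The first and last sums in (4) are termwise nonnegative, and so is $5\binom{a_s}2$. For $g<s$, consider

$$5\binom{a_g}2+a_{g+1}(1-a_g).$$

It equals $a_{g+1}$ if $a_g=0$, and it equals 0 if $a_g=1$. If $a_g\ge2$, it is at least $5(a_g-1)-4(a_g-1)>0$, because $a_{g+1}\le4$.

Thus $P$ is a nonnegative integer. It vanishes exactly when each solution pair contains one 1, the vector $(a_1,\dots,a_s)$ equals $1^h0^{s-h}$ for some $h$, and no conflict occurs. Given correct values on all earlier wires, a gate has exactly one option without a conflict, and this option has the correct value. Induction on the steps now gives the description of the zeros.

Flipping one qubit of a solution pair violates its constraint. So two zeros at Hamming distance one have the same $w$, and one of them extends the other by a single step. An evaluation of $h$ steps has two extensions if $h<b$, one if $b\le h<s$, and none if $h=s$. This is the tree $\mathcal T$. ∎

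**Proof of Lemma 5.** We first record a form of the projection estimate of [15]. Let $H_1\succeq0$ have kernel projector $\Pi$, and let its nonzero eigenvalues be at least 1. Let $H_2$ be Hermitian and let $\zeta\ge0$. If $J\ge\zeta+\|H_2\|+8\|H_2\|^2$, then

$$JH_1+H_2\succeq\Pi H_2\Pi-\tfrac18\Pi+\zeta(I-\Pi).\tag{6}$$

To see this, let $x=\|\Pi\psi\|$ and $y=\|(I-\Pi)\psi\|$. The quadratic form of the left side is at least

$$\langle\psi|\Pi H_2\Pi|\psi\rangle-2\|H_2\|xy+(J-\|H_2\|)y^2,$$

and $2\|H_2\|xy\le x^2/8+8\|H_2\|^2y^2$.

*The transverse field.* Let $\Pi_0$ project onto the zeros of $P$. On a zero of depth $h$, we have $R=\delta_h$. By Lemma 4, $\mathcal L=\Pi_0(R-H_B)\Pi_0$ is therefore the Laplacian of the disjoint union of the trees. Within the range of $\Pi_0$, its kernel is spanned by the states $|\Phi_w\rangle$. Let $\Pi_1$ project onto this kernel.

The nonzero eigenvalues of $\mathcal L$ are at least $1/T^2$. Indeed, take a real unit vector on one tree that is orthogonal to the constants. It has an entry of absolute value at least $T^{-1/2}$, and another entry of the opposite sign. The path between them has fewer than $T$ edges. By Cauchy–Schwarz, the squared differences along this path sum to at least $1/T^2$.

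*The objective.* Consider the product $\prod_{g\in\mu}v_{g,1}$ on the tree of $w$. It vanishes at depths less than $g_\mu$. Since $g_\mu>b$, each $\tau$ has exactly $s-g_\mu+1$ vertices of depth at least $g_\mu$. On these vertices, the product equals the value of the monomial at $(w,\tau)$. Hence $\langle\Phi_w|K|\Phi_w\rangle=f(w)/T$.

Put $\kappa=4/\varepsilon$ and $C=\kappa T$. Since $K$ is diagonal and the trees are disjoint,

$$\Pi_1\,CK\,\Pi_1=\kappa\sum_wf(w)|\Phi_w\rangle\langle\Phi_w|,\qquad\langle\Phi_w|H|\Phi_w\rangle=\kappa f(w).\tag{7}$$

*The constants.* Choose

$$\zeta\ge\|CK\|+\kappa,\qquad B\ge T^2\big(\zeta+\|CK\|+8\|CK\|^2\big),\qquad A\ge\zeta+\|H'\|+8\|H'\|^2,$$

where $H'=B(R-H_B)+CK$. Bounding each norm by the sum of the absolute values of its coefficients gives explicit polynomial choices.

We apply (6) first to $AP+H'$. We then apply it within the range of $\Pi_0$ to $B\mathcal L+CK$, with $H_1=T^2\mathcal L$. Together, these give

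$$H\succeq\kappa\sum_wf(w)|\Phi_w\rangle\langle\Phi_w|+\zeta(I-\Pi_1)-\tfrac14I.$$

Let $f^*=\min f$, and let $\Pi^*$ project onto the span of the $|\Phi_w\rangle$ with $f(w)=f^*$. The function $f$ is integer valued, and (7) gives $\zeta\ge\kappa(f^*+1)$. Therefore

$$H\succeq\big(\kappa f^*-\tfrac14\big)I+\kappa(I-\Pi^*).\tag{8}$$

By (7) and (8), $\kappa f^*-1/4\le\lambda(H)\le\kappa f^*$. This proves the first claim.

If $|\psi\rangle$ has energy at most $\lambda(H)+3$, then (8) gives $\langle\psi|(I-\Pi^*)|\psi\rangle\le4/\kappa=\varepsilon$. The range of $\Pi^*$ lies in the span of the basis states whose solution register holds a minimizer. This proves the second claim. ∎

**Proof of Theorem 1.** The Hamiltonian (5) uses at most $2S+4s$ qubits. It equals $B(H_P-H_B)$ with $H_P=R+(AP+CK)/B$, which has degree at most $d$. Each $a_g$ and $v_{g,c}$ involves at most four qubits, so the number of terms is linear in the length of the program.

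If $t\le m^{2/3}$, then $\log n\le3\log(m/t)$, and Lemma 2 gives the stated size. If $t>m^{2/3}$, then $\sqrt{m\log n}=O(t)$, and Lemma 3 gives it. Both programs are explicit and bounded, so Lemma 5 gives the norm bound and both properties of Definition 2.

Finally, a perturbation of norm at most $1/4$ changes the energy of any state above $\lambda(H)$ by at most $1/2$. Lemma 5 leaves room for this change. We may therefore round the coefficients to $O(\log(n/\varepsilon))$ bits. ∎

**Proof of Corollary 1.** The terms of $H_P$ commute, so each needs one gate per round. For convergence, we follow the argument of [7]. By the Perron–Frobenius theorem, $\theta H_P-H_B$ has a simple least eigenvalue for every $\theta\in[0,1]$. Its ground state at $\theta=0$ is $|+\rangle^{\otimes q}$. By the adiabatic theorem, sufficiently slow evolution along this path approximates the ground state of $H$ arbitrarily well. The Trotter formula approximates that evolution by circuits of the form (1). Property 1 gives the last claim. ∎

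**Proof of Corollary 2.** Let $w$ list $n$ city names in binary. Let $f(w)$ be the sum of the distances between cyclically consecutive names, with distance zero for invalid names. Add a penalty for each invalid name and each pair of equal names, chosen larger than $n$ times the greatest distance. The minimizers are exactly the listings of shortest tours.

Each summand depends on at most two names, which we select with $O(n\log n)$ gates. A distance is a quadratic form in their two one-hot vectors, which need $O(n)$ gates. The program is bounded, so Lemma 5 applies with $d=2$. ∎

## SM 2: Proofs of the lower bounds

**A network with many maximum packings.** Let $t\ge k$, and put

$$D=\max\big(2,\min(t,\lfloor m/(\ell t)\rfloor)\big),\qquad g=\min\big(\lfloor t/D\rfloor,\lfloor m/(\ell D^2)\rfloor\big),\qquad r=gD.$$

Then $D=\Theta(\min(t,m/t))$. Moreover, $r=\Theta(t)$ for large $n$. For $D>2$, this holds because $g=\lfloor t/D\rfloor$. For $D=2$, it follows from $m\ge n\ge t$.

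Let $G_0$ consist of $g$ disjoint blow-ups of $M$, with all classes of size $D$, padded with isolated nodes. It has $kr\le n$ nonisolated nodes and at most $m$ edges.

Number the motif nodes so that 1 and 2 are adjacent. In each blow-up, choose a permutation of $[D]$. The $j$th embedding uses the $j$th twin in classes $2,\dots,k$, and the twin in class 1 that the permutation assigns to $j$. Each tuple $\pi$ of permutations gives a different packing $\mathcal W_\pi$, and this packing covers all nonisolated nodes. Thus $\nu(G_0)=r\le t$, and $G_0$ has at least

$$(D!)^g\ge\max\big(D^{r/2},(D/e)^r\big)\tag{9}$$

maximum packings.

**Proof of Theorem 2(a).** By Property 2, each maximum packing is the readout of some bit string. Hence $2^q$ is at least their number.

If $t>n^{1/4}$, then $\log t\ge\frac18\log(m/t)$. So $\log D=\Omega(\log(m/t))$, and (9) proves the claim.

If $t\le n^{1/4}$, we use $\lfloor t/k\rfloor$ disjoint gadgets. Each is obtained from $M$ by replacing one node with $h=\lfloor\sqrt n\rfloor$ twins. Every embedding in a gadget uses a twin, and also one of the other $k-1$ nodes. A maximum packing of the gadget therefore has fewer than $k$ members and uses between 1 and $k^2$ twins. By symmetry, every twin occurs in some maximum packing, so there are at least $h/k^2$ such packings.

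The gadgets have $O(n^{3/4})$ nodes and edges in total. After padding, the network lies in $\mathcal G(n,m,t)$ and has $2^{\Omega(t\log n)}$ maximum packings. Since $\log(m/t)\le2\log n$, the claim follows. ∎

**Proof of Theorem 2(b).** Blow up the two nodes in the definition of an anchored motif to classes of size $h=\lfloor n/(4\ell)\rfloor$. Let $y=\lfloor\min(m/4,h^2/2)\rfloor$. For a set $Y$ of $y$ pairs of twins, one from each class, let $G_Y$ keep the edges between the two classes only on the pairs in $Y$.

This network has at most $\ell h+2y\le m$ edges, and $\nu(G_Y)=1$. Each pair in $Y$, together with the other $k-2$ nodes, gives a maximum packing. Hence, for $Y\ne Y'$, some maximum packing $\mathcal W$ of $G_Y$ is not a packing of $G_{Y'}$. The number of these networks satisfies

$$\log\binom{h^2}{y}\ge y\log\frac{h^2}y=\Omega\big(m\log(2n^2/m)\big)=\Omega(N\log n).\tag{10}$$

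Let $H$ and $H'$ encode $G_Y$ and $G_{Y'}$, and suppose that $\|H-H'\|\le1/2$. Then $|\lambda(H)-\lambda(H')|\le1/2$. The state that Property 2 provides for $\mathcal W$ has $H'$-energy at most $\lambda(H')+2$. Under the common readout, it yields $\mathcal W$ with probability at least $2/3$. It also yields a packing of $G_{Y'}$ with probability at least $2/3$. These events are disjoint, a contradiction. Thus $\|H-H'\|>1/2$.

There are at most $J=(3q+1)^d$ Pauli strings of weight at most $d$. The coefficient of each has absolute value at most $\|H\|\le n^c$. Round all coefficients down to multiples of $1/(2J)$. Two Hamiltonians with the same rounding differ by at most $1/2$ in norm, so our networks have distinct roundings. By (10),

$$J\log(4Jn^c+2)=\Omega(N\log n).$$

If $q\le n$, the logarithm on the left is $O(\log n)$, and so $q=\Omega(N^{1/d})$. If $q>n$, the same bound follows from $N\le2n^2$ and $d\ge2$. ∎

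**Anchored motifs.** We check the examples of Section 4.1.

- *Triangles.* Blow up any two nodes. Their twins span a bipartite graph, so every embedding contains the third node.
- *Biparallel motif.* Blow up the source and one middle node. Every directed path with two edges ends at the sink, so every embedding contains the sink.
- *Bifan with both labels.* Some label occurs on one or two edges, which we call rare. If the rare edges have a common node $x$, blow up the ends of an edge that avoids $x$. Every embedding has a rare edge and therefore contains $x$. Otherwise, the two rare edges are disjoint, and we blow up the ends of an edge with the other label. Each rare edge of the blow-up meets one of the two remaining nodes. Every embedding has two disjoint rare edges, so it contains both of these nodes.

**Proof of Proposition 1.** We use the directed graph of $G_0$. For an edge $e$ between classes 1 and 2 of a blow-up, let $\gamma_e$ be the labelling of $G_0$ with the label of $e$ reversed.

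If $\mathcal W_\pi$ avoids $e$, it remains a maximum packing. If it uses $e$, one of its members has the wrong number of activating edges, so it is no longer a packing. Hence the degree-$d$ polynomial $p_e=f_{\gamma_e}-\min f_{\gamma_e}$ is nonzero at $x_{\mathcal W_\pi}$ exactly when $\mathcal W_\pi$ uses $e$.

For each of the $r$ members of $\mathcal W_\pi$, choose an edge of that member between classes 1 and 2. These edges determine $\pi$. The product of their polynomials $p_e$ is therefore nonzero at $x_{\mathcal W_\pi}$, and zero at $x_{\mathcal W_{\pi'}}$ for every $\pi'\ne\pi$. The $(D!)^g$ products are linearly independent and have degree at most $dr$. By (9),

$$\Big(\frac De\Big)^r\le\binom{q+dr}{dr}\le\Big(\frac{e(q+dr)}{dr}\Big)^{dr},$$

where $e$ now denotes Euler's number. Thus $q+dr=\Omega(rD^{1/d})$. The codewords are distinct, so (9) also gives $q\ge r/2$. Therefore $q=\Omega(rD^{1/d})=\Omega\big(t\min(t,m/t)^{1/d}\big)$. ∎
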